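\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\cc}{\mathsf c}
\newcommand{\gr}{\mathsf g}
\newcommand{\dTV}{d_{\rm TV}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Fast mixing without cutoff]{Fast mixing without cutoff\\ for Glauber dynamics on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that optimal mixing does not imply cutoff for spin systems, even on transitive graphs of bounded degree. More precisely, we construct a ferromagnetic nearest-neighbor model, with finitely many spin values and no external field, whose heat-bath Glauber dynamics behaves as follows on every sufficiently good regular expander with $n$ vertices. The spectral gap is bounded below and the mixing time is $\Theta(\log n)$, but the worst-case total-variation distance stays bounded away from $0$ and $1$ for a time of order $\log n$. Thus the conjecture of Peres on Glauber dynamics, posed for the Ising model, is false for general spin systems. The same behavior occurs for the ferromagnetic Potts model in a site-dependent field.

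The magnetization passes through several saddle points of the free energy, and one of them acts as a coin toss that the initial condition cannot control. The main tool is a linear response estimate that resolves the symmetry-breaking components of the magnetization at scale $n^{-1/2}$, although the mean-field approximation on these graphs has an error of constant order.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Fast mixing and cutoff}
Glauber dynamics is expected to have cutoff when it mixes at the optimal rate. Peres made this precise for the Ising model: on transitive graphs with $n$ vertices, mixing in continuous time $O(\log n)$ should imply cutoff \cite[Conjecture~1]{LLP}. The positive results now extend well beyond monotone models. Sly and Yang \cite{SY} recently located the cutoff of the high-temperature Potts dynamics on the torus within a bounded window, and proposed their method as a route to other non-monotone dynamics.

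The natural goal of this line of work is a theorem in which fast mixing itself is the hypothesis, with no reference to the model. We show that there is no such theorem. Cutoff can fail even when the graphs are transitive and of fixed degree, the interaction is fixed and has no hard constraints, and the spectral gap is bounded below.

\subsection{Main results}
In the heat-bath Glauber dynamics for a Gibbs measure $\pi$, each spin is resampled at rate $1$ from its conditional law. Set
\[
\dTV(t):=\max_{\sigma_0}\|\PP_{\sigma_0}(\sigma_t\in\cdot)-\pi\|_{\rm TV},\qquad
t_{\rm mix}(\eta):=\inf\{t:\dTV(t)\le\eta\}.
\]
A sequence of chains has \emph{cutoff} if $t_{\rm mix}(\eta)/t_{\rm mix}(1-\eta)\to1$ for all $\eta\in(0,1)$. Call a $D$-regular graph $G=(V,E)$ an \emph{$\epsilon$-expander} if all its adjacency eigenvalues but the top one lie in $[-\epsilon D,\epsilon D]$. For a finite set $S\subset\R^d$, consider
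\begin{equation}\label{eq:model}
\pi(\sigma)\propto\exp\Big(\frac\beta D\sum_{\{u,v\}\in E}\langle\sigma_u,\sigma_v\rangle\Big),\qquad\sigma\in S^V.
\end{equation}
This is the Ising model when $S=\{\pm1\}$, and the Potts model when $S$ is the vertex set of a regular simplex.

\begin{thm}[Fast mixing without cutoff]\label{thm:main}
There are a finite set $S\subset\R^4$ and constants $\beta,\epsilon,c,C_\star>0$ with the following property. On every $\epsilon$-expander with a sufficiently large number $n$ of vertices, the Glauber dynamics for \eqref{eq:model} has spectral gap at least $c$ and satisfies, with $t_\star:=C_\star\log n$,
\begin{equation}\label{eq:plateau}
c\le\dTV(t)\le1-c\quad\text{for }2t_\star\le t\le3t_\star,\qquad\dTV(4t_\star)\le n^{-c}.
\end{equation}
In particular, the mixing time is $\Theta(\log n)$ and there is no cutoff.
\end{thm}

For a large fixed degree, the theorem applies to the non-bipartite Ramanujan Cayley graphs of \cite{LPS}, which are transitive. By \cite{Fri}, it also applies to random regular graphs with probability tending to one.

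Our second theorem concerns the Potts model itself. Let $G[k]$ be the graph on $V\times[k]$ in which $(u,i)\sim(v,j)$ whenever $u\sim v$. We call $i$ the \emph{label} of $(v,i)$.

\begin{thm}[Potts model in a field]\label{thm:potts}
There are integers $q,k$, fields $\mathsf h_1,\dots,\mathsf h_k\in\R^q$ and constants $\beta,\epsilon,c,C_\star>0$ with the following property. For every sufficiently large $D$-regular $\epsilon$-expander $G$, the Glauber dynamics for the ferromagnetic $q$-state Potts model
\[
\pi(\sigma)\propto\exp\Big(\frac{\beta}{kD}\sum_{\{x,y\}\in E(G[k])}\mathbf 1\{\sigma_x=\sigma_y\}+\sum_{(v,i)}\mathsf h_i(\sigma_{(v,i)})\Big)
\]
has spectral gap at least $c$ and satisfies \eqref{eq:plateau} with $n=k|V|$. The same holds for an Ising model on $G[k]$ with label-dependent fields and label-dependent couplings of both signs.
\end{thm}

The spin set and the fields are constructed for the purpose. The theorems do not decide the conjecture for the ferromagnetic Ising model, or its analogue for the Potts model without a field.

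\subsection{Background and related work}
Cutoff for Glauber dynamics was first proved on the complete graph, for the Ising model in \cite{LLP} and the Potts model in \cite{CDLLPS}. Lubetzky and Sly proved it for the Ising model on tori under strong spatial mixing \cite{LS13}. They extended this to graphs of subexponential growth and to non-monotone systems at sufficiently high temperature \cite{LS14}. Information percolation gives bounded windows for the Ising model \cite{LS16,LS17} and for the Potts model \cite{SY}. Near-optimal mixing of the Potts dynamics on random regular graphs is now known throughout the uniqueness regime \cite{BGPZ}.

General criteria for cutoff come from curvature \cite{Sal} and from the local product condition of Pedrotti and Salez \cite{PS}, who bound the window by the inverse of a local Poincar\'e constant. Our examples show that this constant cannot be replaced by the spectral gap, even for spin systems on Cayley graphs.

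For general reversible chains, Aldous showed that a bounded relaxation time need not give cutoff; see \cite[Chapter~18]{LP}, and \cite{LS11} for random walks on expanders. These examples build two routes of different lengths into the state space. We borrow that idea, but here the graph is given and the routes must come from the interaction. The passage of small-noise diffusions through saddles, including the random choice among outgoing connections, was studied by Kifer \cite{Kif} and Bakhtin \cite{Bak}. Their picture guides our construction. We know of no earlier bounded-degree spin system with fixed soft interactions that mixes in time $O(\log n)$ without cutoff.

\subsection{Proof idea}
On a good expander, the magnetization approximately follows the gradient flow of a mean-field free energy $F$. We choose the spins so that $F$ has one local minimum and all other critical points are unstable in a direction that breaks a symmetry. In such a direction the noise has size $n^{-1/2}$, so a saddle with instability rate $\lambda$ holds the chain for a time up to about $(\log n)/(2\lambda)$.

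Two saddles, $\cc_1$ and $\cc_5$, are much less unstable than the others. Between them lies a saddle $\cc_3$ with an isotropic unstable plane. One exit direction from $\cc_3$ leads to $\cc_5$, and the opposite one leads to the minimum. The initial condition can select this direction, but only by giving up most of the delay at $\cc_1$, because a long stay there erases its influence. Hence the two long delays both occur with positive probability from a suitable start, and from no start is this probability close to one.

The difficulty is that the magnetization is not a Markov chain. Its drift differs from the mean-field drift by an error of constant order, while the choice at $\cc_3$ is made at scale $n^{-1/2}$. We therefore replace the magnetization, in the update rule, by a prescribed path. The resulting \emph{driven dynamics} contracts gradients. A Duhamel formula then shows that the error in a symmetry-breaking coordinate is a small scalar linear functional of that coordinate's own past, up to higher-order terms and a small noise.

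\subsection{Organization of the paper}
Section~\ref{sec:model} introduces the class of systems and describes their macroscopic motion. Section~\ref{sec:driven} studies the driven dynamics. Section~\ref{sec:response} proves the linear response estimate and analyzes the passage through the saddles. Section~\ref{sec:proof} proves the main theorems. Appendix~\ref{sec:app} constructs the spin systems.

\section{Model, dynamics, and free-energy landscape}\label{sec:model}

\subsection{Systems and their dynamics}
Write points of $\R^d=\R^{d-3}\times\R\times\mathbb C$ as $h=(x,w,z)$. Let $\BB(h,r)$ denote the closed ball, and put $\BB_r:=\BB(0,r)$. Let $H_w$ be the group generated by $w\mapsto-w$. Let $H_z$ be generated by $z\mapsto\bar z$ and $z\mapsto\omega z$, where $\omega=e^{2\pi i/3}$. Put $H:=H_w\times H_z$.

A \emph{system} consists of $\beta>0$, an action of $H$ on a label set $[k]$, and finitely supported probability measures $\nu_1,\dots,\nu_k$ on a ball $\BB_L$, with $\nu_{gi}=g_*\nu_i$. We place it on $G[k]$, which is an $\epsilon$-expander if $G$ is. From now on $V$, $n$ and $D$ refer to $G[k]$. Let $\nu_v$ be the measure attached to the label of $v$, and let $S_v$ be its support. The Gibbs measure is \eqref{eq:model} with the extra factor $\prod_v\nu_v(\sigma_v)$. The group $H$ acts on $V$ by automorphisms, through the labels, and on configurations by $(g\sigma)_{gv}=g\sigma_v$.

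Let $A$ be the adjacency matrix divided by $D$, and put $B:=A-n^{-1}\mathbf 1\mathbf 1^{\top}$. Then $B$ has operator norm at most $\epsilon$. Its rows have $\ell^2$-norm at most $\epsilon$ and $\ell^1$-norm at most $2$. Define
\[
m(\sigma):=\frac1n\sum_v\sigma_v,\qquad
p_{v,a}(h):=\frac{\nu_v(a)e^{\beta\langle h,a\rangle}}{\sum_{a'}\nu_v(a')e^{\beta\langle h,a'\rangle}},\qquad
\psi(h):=\frac1n\sum_{v}\sum_{a\in S_v}p_{v,a}(h)\,a.
\]
The map $\psi$ is an $H$-equivariant gradient field that depends only on the system.

For $\xi\in\BB_L$, let $\LL^\xi$ be the generator that resamples each $v$ at rate $1$ from $p_{v,\cdot}(\xi+(B\sigma)_v)$. Since $A\sigma=m+B\sigma$, the Glauber generator at $\sigma$ is $\LL^{m(\sigma)}$. Define $R^\xi(\sigma)$ by
\[
\LL^\xi m=-m+\psi(\xi)+R^\xi.
\]
Since $n^{-1}\sum_v|(B\sigma)_v|\le L\epsilon$, we have $|R^\xi|+|\partial_\xi R^\xi|\le C\epsilon$. Along the Glauber dynamics, with filtration $(\FF_t)$, the process $m(t):=m(\sigma_t)$ satisfies
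\begin{equation}\label{eq:sde}
dm=\big(\psi(m)-m+R(t)\big)\,dt+dM,\qquad R(t):=R^{m(t)}(\sigma_t),
\end{equation}
where $M$ is a martingale with jumps of size $O(1/n)$.

\subsection{Landscapes}
For a smooth $H$-invariant function $F$ and a coordinate $Y\in\{w,z\}$, define the growth rate
\[
\lambda_Y:=-\langle\nabla_YF,Y\rangle/|Y|^2.
\]
By symmetry, on $\{Y=0\}$ the gradient $\nabla_YF$ vanishes and $\nabla_Y^2F$ is scalar. So $\lambda_Y$ extends continuously to this set.

\begin{defn}\label{def:land}
A smooth $H$-invariant function $F$ on $\BB_L$ is a \emph{landscape} of radius $r\le L/2$ if the following hold.
\begin{enumerate}
\item[(L1)] $\langle\nabla F(h),h\rangle>0$ for $r\le|h|\le L$. The critical points are nondegenerate and form seven $H$-orbits, with representatives $\cc_1,\dots,\cc_7$. All have $w=0$, and all but $\cc_5,\cc_6$ have $z=0$.
\item[(L2)] $\nabla^2F(\cc_7)\succ\frac12I$, and the following values hold with relative error less than $1\%$:
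\[
\begin{array}{c|cccccc}
&\cc_1&\cc_2&\cc_3&\cc_4&\cc_5&\cc_6\\\hline
\lambda_w&10^{-3}&1&-2&&10^{-3}&1\\
\lambda_z&-1&&1&2&&
\end{array}
\]
\item[(L3)] For the flow $\dot h=-\nabla F(h)$, the unstable space is the $w$-axis at $\cc_1$ and $\cc_5$, and the $z$-plane at $\cc_3$. Both unstable trajectories of $\cc_1$ converge to $\cc_3$. Of the two unstable trajectories of $\cc_3$ along which $z$ is real, the one with $z>0$ converges to $\cc_5$ and the one with $z<0$ converges to $\cc_7$.
\end{enumerate}
Put $\Lambda:=1+4\beta L^2$ and $\alpha:=1/(300\Lambda)$. A system is \emph{admissible} if, for some $\delta>0$ and some landscape $F$,
\begin{equation}\label{eq:adm}
\psi(h)-h=-\delta\nabla F(h)\ \text{ on }\BB_L,\qquad\delta\|\nabla^2F\|\le\alpha/1000\ \text{ on }\BB_{2r}.
\end{equation}
\end{defn}

\begin{prop}\label{prop:exist}
There is an admissible system with $d=4$, $k=1$ and $\nu_1$ uniform on a finite set. There are also admissible systems whose Gibbs measures have the Potts form and the Ising form of Theorem~\ref{thm:potts}.
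\end{prop}

The proof is given in Appendix~\ref{sec:app}. Until then we fix an admissible system. Note that $\delta<10^{-5}$. Constants $C,c>0$ depend only on the system. We always take $\epsilon$ small after all other parameters have been chosen, and then take $n$ large. \emph{With high probability} means with probability at least $1-n^{-c}$. Set
\[
t_n:=\frac{\log n}{2\delta},\qquad T:=2400\,t_n.
\]
The predictable covariation of $\sqrt nM$ has rate
\begin{equation}\label{eq:Sigma}
\Sigma=\frac1n\sum_{v,a}p_{v,a}((A\sigma)_v)\,(a-\sigma_v)(a-\sigma_v)^\top,\qquad cI\preceq\Sigma\preceq CI.
\end{equation}
For the lower bound, use $p_{v,a}\ge c\nu_v(a)$ and $n^{-1}\sum_v\operatorname{Cov}(\nu_v)=\psi'(0)/\beta$.

\subsection{The itinerary of the magnetization}
By Doob's inequality, the event $\mathcal G:=\{\sup_{t\le T}|M(t)|\le n^{-1/4}\}$ has high probability. On $\mathcal G$, the path $m-M$ solves $\dot h=-\delta\nabla F(h)+O(\epsilon)$. By (L1), $m$ then lies in $\BB_{3r/2}$ after a bounded time. Until Section~\ref{sec:proof} we assume that $m(0)\in\BB_{3r/2}$. Let $T'$ be the minimum of $T$ and the exit time of $m$ from $\BB_{2r}$. Then $T'=T$ on $\mathcal G$.

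Fix a small $\varrho>0$. We require that the balls of radius $2\varrho$ around the critical points are disjoint, that (L2) holds on them with relative error at most $2\%$, and that each trajectory in (L3) meets only the balls of its endpoints. Two further upper bounds on $\varrho$, depending only on the system, appear in Lemma~\ref{lem:well} and Proposition~\ref{prop:coin}.

Given inner radii $\varrho_i<\varrho$, a \emph{sojourn at $\cc_i$} begins when $m$ enters $\BB(g\cc_i,\varrho_i)$ for some $g\in H$. It ends when $m$ next leaves $\BB(g\cc_i,\varrho)$.

\begin{lem}[Itinerary]\label{lem:itin}
There are inner radii and constants $\theta,T_*>0$ such that the following hold on $\mathcal G$, up to time $T$.
\begin{enumerate}
\item[(i)] Successive sojourns have strictly decreasing critical values. The total time outside sojourns is at most $T_*$. A sojourn at $\cc_7$ does not end.
\item[(ii)] A sojourn at $\cc_1$ or $\cc_5$ ends with $|w|\ge\varrho/2$. A sojourn at $\cc_3$ ends with $|z|\ge\varrho/2$.
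\item[(iii)] A sojourn at $\cc_1$ is followed by one at $\cc_3$, and $m\in\BB(\cc_3,\varrho_3/3)$ at some integer time within $T_*$ of its end.
\item[(iv)] If a sojourn at $\cc_3$ ends with $|\Im z|\le\theta$, then the next one is at $\cc_5$ if $\Re z>0$, and at $\cc_7$ if $\Re z<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal U_i$ be the intersection of the local unstable manifold of $\cc_i$ with $\partial\BB(\cc_i,\varrho)$. As $\varrho_i,\epsilon\to0$, the length of a completed sojourn tends to infinity. Viewed backwards from its end, it converges along subsequences to a trajectory of the flow that stays in $\BB(\cc_i,\varrho)$ at all negative times. Its exit point therefore approaches $\mathcal U_i$.

The set $\mathcal U_7$ is empty, and $\mathcal U_i$ is within $O(\varrho^2)$ of the unstable space. This gives (ii) and the last claim of (i). On $\mathcal U_i$ we have $F\le F(\cc_i)-c\varrho^2$. Between sojourns, $F(m-M)$ decreases at a rate bounded below. This proves (i), once the oscillation of $F$ on each inner ball is much smaller than $\varrho^2$.

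The points of $\mathcal U_1$, and the two points of $\mathcal U_3$ with real $z$, lie on the trajectories in (L3). So (iii) and (iv) follow from continuous dependence over a bounded time. Here we first fix $\varrho_i$ for $i\ne1,3$, then $\theta$ and $\varrho_3$, and finally $\varrho_1$.
\end{proof}

\section{The driven dynamics}\label{sec:driven}

For a continuous path $\xi$ in $\BB_L$, let $P^\xi_{s,t}$ be the transition operator of the chain with generators $\LL^{\xi(t)}$. We show that it forgets its initial condition at rate $\frac12$, and then compare the Glauber dynamics with it.

\subsection{Gradient estimates}
Fix a reference spin $o_u\in S_u$ at each vertex. Let $\sigma^{u,a}$ be $\sigma$ with the spin at $u$ set to $a$. For $i=(u,a)$, put $\nabla_if(\sigma):=f(\sigma^{u,a})-f(\sigma^{u,o_u})$. We give the arrays $\nabla f$ and $\nabla^2f$ their Euclidean norms. Let $\partial_uf$ and $\partial_{uv}f$ be the largest absolute values of a first difference at $u$ and of a mixed difference at $u,v$, with $\partial_{uu}f=0$. Define
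\[
\|f\|:=\sqrt n\max_\sigma|\nabla f(\sigma)|,\qquad[f]_1:=n\max_u\partial_uf,\qquad[f]_2:=n\max_u\sum_v\partial_{uv}f.
\]
Vector-valued functions are treated coordinatewise. We have
\begin{equation}\label{eq:osc}
\max f-\min f\le C\|f\|\le C[f]_1.
\end{equation}
For the first inequality, interpolate between two configurations by product measures, differentiate the mean of $f$, and apply Cauchy--Schwarz.

A generator that resamples $v$ from a law $p_{v,\cdot}(\sigma)$ can be written as $\LL f=\sum_{j=(v,a)}(p_j-\mathbf 1\{\sigma_v=a\})\nabla_jf$. Let $\sigma^+$ and $\sigma^-$ be the two configurations compared by $\nabla_i$. The product rule gives
\begin{equation}\label{eq:comm}
\nabla_i\LL f=\LL\nabla_if-\nabla_if+\mathcal R_if,\qquad
\mathcal R_if:=\sum_\pm\pm\sum_j\big(p_j(\sigma^\pm)-p_j(\sigma)\big)\nabla_jf(\sigma^\pm).
\end{equation}
The first estimate below follows the method of Bakry and \'Emery \cite{BE}. The other two are influence bounds of the kind in \cite[Chapter~I]{Lig}.

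\begin{lem}\label{lem:grad}
For every path $\xi$ and every $f$, the function $f_s:=P^\xi_{s,t}f$ satisfies
\[
\|f_s\|\le e^{-(t-s)/2}\|f\|,\qquad[f_s]_1\le e^{\Lambda(t-s)}[f]_1,\qquad[f_s]_2\le Ce^{2\Lambda(t-s)}([f]_1+[f]_2).
\]
Moreover, $\|R^\xi\|\le C\epsilon$ and $[R^\xi]_1+[R^\xi]_2+[\partial_\xi R^\xi]_1\le C$.
\end{lem}

\begin{proof}
Put $\mathcal A_{ij}:=\nabla_ip_j$. Changing the spin at $u$ changes $p_{v,a}$ by $O(|B_{vu}|)$. Replacing $\nabla_jf(\sigma^\pm)$ by $\nabla_jf(\sigma)$ in \eqref{eq:comm} and using Cauchy--Schwarz, we get $|\mathcal Rf-\mathcal A\nabla f|\le C\epsilon|\nabla^2f|$. Since all $p_j\ge c$, every vector-valued $\gr$ satisfies $2\langle\gr,\LL\gr\rangle\le\LL|\gr|^2-c|\nabla\gr|^2$. Hence, for $\gr:=\nabla f_s$,
\begin{equation}\label{eq:bochner}
\begin{aligned}
(-\partial_s-\LL)|\gr|^2&\le2\langle\gr,(\mathcal A-I)\gr\rangle+C\epsilon|\gr||\nabla\gr|-c|\nabla\gr|^2\\
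&\le2\langle\gr,(\mathcal A-I)\gr\rangle+C\epsilon^2|\gr|^2.
\end{aligned}
\end{equation}
By Taylor's formula,
\[
\mathcal A_{(u,a'),(v,a)}=B_{vu}\big\langle p'_{v,a}(\xi+(B\sigma)_v),a'-o_u\big\rangle+O(B_{vu}^2).
\]
The main term is $B$ multiplied on both sides by bounded block-diagonal matrices. The error has row and column sums $O(\epsilon^2)$. So $\mathcal A$ has operator norm at most $C\epsilon$, and the maximum principle gives the first estimate. The same bound gives $\|R^\xi\|\le C\epsilon$, because $\nabla_iR^\xi=n^{-1}\sum_{v,a}\mathcal A_{i,(v,a)}a$. The other bounds on $R^\xi$ follow from $\sum_v|B_{vu}|\le2$.

The map $h\mapsto p_{v,\cdot}(h)$ is $\beta L$-Lipschitz into $\ell^1$. Thus, for $i$ at $u$,
\[
|\mathcal R_if|\le2\beta L^2\sum_v|B_{vu}|\,\partial_vf\le\Lambda[f]_1/n.
\]
Duhamel's formula and Gronwall's inequality give the second estimate, since the reference spins are arbitrary. For the third, apply \eqref{eq:comm} again, with $i'$ at $u'\ne u$. The source terms are
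\[
|\mathcal R_{i'}\nabla_if|+|\nabla_{i'}\mathcal R_if|\le2\beta L^2\sum_v\big(|B_{vu'}|\partial_{uv}f+|B_{vu}|\partial_{u'v}f\big)+C\sum_v|B_{vu}||B_{vu'}|\partial_vf.
\]
Their sum over $u'$ is at most $(2\Lambda[f]_2+C[f]_1)/n$, and Gronwall's inequality applies again.
\end{proof}

\subsection{Mixing near the minimum}

\begin{lem}\label{lem:well}
If $\varrho$ is small enough, there is a probability measure $\tilde\pi$ such that $\|\PP_{\sigma_0}(\sigma_t\in\cdot)-\tilde\pi\|_{\rm TV}\le n^{-c}$ whenever $m(\sigma_0)\in\BB(\cc_7,\varrho_7)$ and $16t_n\le t\le T$.
\end{lem}

\begin{proof}
Let $\chi:\R^d\to\BB(\cc_7,2\varrho)$ be smooth, $1$-Lipschitz, and equal to the identity on $\BB(\cc_7,\varrho)$. Let $\tilde\LL$ act at $\sigma$ as $\LL^{\chi(m(\sigma))}$, and let $\tilde\pi$ be its stationary law. By Lemma~\ref{lem:itin}(i), this chain can be coupled to agree with the Glauber dynamics up to time $T$ with high probability.

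Inequality \eqref{eq:bochner} holds for $\tilde\LL$, with the same proof, in any fixed inner product that is equivalent to the Euclidean one uniformly in $n$. Define
\[
\mathsf T\gr:=n^{-1/2}\sum_jp_j'(\cc_7)\gr_j\in\R^d,\qquad(\mathsf Sh)_{(u,a)}:=n^{-1/2}\langle a-o_u,h\rangle.
\]
Both maps have norm at most $C$, and $\mathsf T\mathsf S=\psi'(\cc_7)$ has norm at most $1-\delta/2$. The fields $\chi(m)+(B\sigma)_v$ are within $C(\varrho+\epsilon)$ of $\cc_7$ in root mean square. Taylor's formula therefore gives $\mathcal A=\mathcal A_0+O(\varrho+\epsilon)$ in operator norm, where $\mathcal A_0:=\mathsf S\chi'(m)^\top\mathsf T$. Use the norm $|\gr|_*^2:=|\gr|^2+K|\mathsf T\gr|^2$. For a large constant $K$,
\[
\langle\gr,(\mathcal A_0-I)\gr\rangle_*\le-|\gr|^2+C|\gr||\mathsf T\gr|-\tfrac12\delta K|\mathsf T\gr|^2\le-\tfrac13\delta|\gr|_*^2.
\]
For small $\varrho$ and $\epsilon$ we obtain $\|e^{t\tilde\LL}f\|\le Ce^{-\delta t/4}\|f\|$. An indicator has $\|f\|\le Cn$. By \eqref{eq:osc}, the modified chain is within $C/n$ of $\tilde\pi$ from time $16t_n$ on.
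\end{proof}

\subsection{Comparison with a deterministic path}\label{subsec:path}
Let $\Pi$ be either the identity or the orthogonal projection onto $\{Y=0\}$, for $Y\in\{w,z\}$. Fix a time $t_0$. Define measures $\mu_s$ and a path $\xi$, for $s\ge t_0$, by the finite-dimensional differential equation
\[
\dot\mu_s=\mu_s\LL^{\xi(s)},\qquad\xi(s)=\Pi\mu_s(m),\qquad\mu_{t_0}=\text{the point mass at }\sigma_{t_0}.
\]
Both are $\FF_{t_0}$-measurable. Put $\Delta:=m-\xi$. For an $\FF_{t_0}$-measurable function $f$ and $f_s=P^\xi_{s,t}f$, Dynkin's formula gives
\begin{equation}\label{eq:duhamel}
f(\sigma_t)-\mu_t(f)=\int_{t_0}^t(\LL^{m(s)}-\LL^{\xi(s)})f_s(\sigma_s)\,ds+N^f(t).
\end{equation}
Here $N^f(t)$ is the final value of the martingale part of $f_s(\sigma_s)$, $t_0\le s\le t$. By Lemma~\ref{lem:grad}, its variance rate and its squared jumps at time $s$ are at most $C\|f\|^2e^{-(t-s)}/n$.

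We use Freedman's inequality \cite{Fre}: a martingale started at $0$, with jumps at most $b$ and predictable variation at most $v$, reaches modulus $y$ with probability at most $2\exp(-y^2/(2v+2by))$. Say that an event has \emph{overwhelming probability} if its probability given $\FF_{t_0}$ is at least $1-e^{-c\log^2n}$. Since $\sum_j|\nabla_jf|\le C\|f\|$, with overwhelming probability
\begin{equation}\label{eq:conc}
|f(\sigma_t)-\mu_t(f)|\le C\|f\|\Big(\int_{t_0}^te^{-(t-s)/2}|\Delta(s)|\,ds+n^{-1/2}\log^2n\Big).
\end{equation}
We may use this bound inside an integral over $t$. Indeed, by Fubini's theorem the times at which it fails have measure at most $n^{-10}$ with overwhelming probability, and our integrands are bounded.

\begin{lem}\label{lem:track}
Let $\ell\le4\log n$. With overwhelming probability, if $m$ stays in $\BB_{2r}$ during $[t_0,t_0+\ell]$, then
\[
\sup_{[t_0,t_0+\ell]}|\Pi\Delta|\le e^{\alpha\ell}\Big(\int_{t_0}^{t_0+\ell}|(I-\Pi)m(s)|\,ds+n^{-1/2}\log^4n\Big).
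\]
\end{lem}

\begin{proof}
By equivariance, $\dot\xi=\psi(\xi)-\xi+\Pi\mu_s(R^{\xi})$. So $\xi$ stays in $\BB_{2r}$ by (L1). Subtract this equation from the projection of \eqref{eq:sde}. Use \eqref{eq:adm}, the bound $|\partial_\xi R^\xi|\le C\epsilon$, inequality \eqref{eq:conc} for $R^{\xi(s)}$, and Freedman's inequality for $M$. This gives
\[
|\Pi\Delta(t)|\le(\alpha/1000+C\epsilon)\int_{t_0}^t|\Delta(s)|\,ds+n^{-1/2}\log^4n.
\]
Since $|\Delta|\le|\Pi\Delta|+|(I-\Pi)m|$, Gronwall's inequality finishes the proof.
\end{proof}

\section{Linear response and passage through the saddles}\label{sec:response}

\subsection{The linear response estimate}
Let $Y(t)$ be the $w$- or $z$-coordinate of $m(t)$, and let $R_Y$ be the same coordinate of $R$. We measure the recent size of $Y$ by
\[
Y^*(t)^2:=|Y(t)|^2+\int_0^te^{-2\alpha(t-s)}|Y(s)|^2\,ds+e^{-2\alpha t}.
\]
The last term accounts for asymmetries of the initial configuration that are not visible in $m(0)$. Let $\mu_*:=\bigotimes_vp_{v,\cdot}(\cc_1)$. This law is $H$-invariant, and $\mu_*(m)=\cc_1$.

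\begin{prop}[Linear response]\label{prop:response}
Let $\gamma>0$, and let $\epsilon$ be small enough. There are an adapted process $\zeta\ge0$ and random real signed measures $k_t$ on $[0,t]$ such that, for all $t<T'$,
\begin{equation}\label{eq:response}
\Big|R_Y(t)-\int Y(s)\,k_t(ds)\Big|\le\gamma Y^*(t)^{1+\alpha}+n^{-1/2}\zeta(t).
\end{equation}
The measure $k_t$ consists of an atom at $t$ of modulus at most $\gamma$ and a density of modulus at most $\gamma e^{-(t-s)/2}$. Moreover,
\begin{equation}\label{eq:zeta}
\E\big[\zeta(t)^2\mid\FF_{(t-2\log n)^+}\big]\le\gamma^2,\qquad\int_0^T\zeta^2\le\gamma\log n\ \text{ with high probability}.
\end{equation}
If $\sigma_0\sim\mu_*$, the term $e^{-2\alpha t}$ may be omitted from $Y^*$, provided that \eqref{eq:zeta} is replaced by the bound $\int_0^T\zeta^2\le\log^6n$ with high probability.
\end{prop}

\begin{proof}
\textbf{Step 1: linearization at one scale.}
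Put $\rho_n:=n^{-1/2+\alpha}$. Fix $t$ and $\rho\in[\rho_n,1/2]$, and set $\ell:=4\log(1/\rho)\le2\log n$ and $t_0:=t-\ell$. We work on the event $\{t<T',\,Y^*(t)\le\rho\}$. It is empty unless $t_0\ge0$, because $Y^*(t)\ge e^{-\alpha t}$. The estimates in Steps~1 and~2 hold on its intersection with an event of overwhelming probability.

Use Section~\ref{subsec:path} with $\Pi$ the projection onto $\{Y=0\}$. We have $\|Y\|_{L^2[t_0,t]}\le\rho e^{\alpha\ell}=\rho^{1-4\alpha}$. Lemma~\ref{lem:track} then gives
\begin{equation}\label{eq:Delta}
|\Delta(t)|+\|\Delta\|_{L^2[t_0,t]}\le C\ell\rho^{1-8\alpha}\le C\rho^{1-9\alpha}.
\end{equation}
Take $f:=R_Y^{\xi(t)}$, and define the matrix-valued functions
\[
\mathcal K_s:=(\partial_\xi\LL^\xi)\big|_{\xi=\xi(s)}f_s,\qquad\mathcal K':=\partial_\xi R_Y^\xi\big|_{\xi=\xi(t)}.
\]
Since $\mathcal K_s=\sum_jp_j'\,\nabla_jf_s$, we have $|\mathcal K_s|\le C\|f_s\|$ and $[\mathcal K_s]_1\le C([f_s]_1+[f_s]_2)$. By Lemma~\ref{lem:grad},
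\begin{equation}\label{eq:K}
|\mathcal K_s|\le C\epsilon e^{-(t-s)/2},\qquad\|\mathcal K_s\|\le Ce^{2\Lambda(t-s)},\qquad|\mathcal K'|\le C\epsilon,\qquad\|\mathcal K'\|\le C.
\end{equation}
Expanding $R_Y^{m(t)}$ and \eqref{eq:duhamel} to first order in $\Delta$ gives
\begin{equation}\label{eq:lin}
R_Y(t)=\mu_t(f)+\mathcal K'(\sigma_t)\Delta(t)+\int_{t_0}^t\mathcal K_s(\sigma_s)\Delta(s)\,ds+N^f(t)+O(\rho^{2-18\alpha}).
\end{equation}

\smallskip\noindent\textbf{Step 2: symmetry.}
Let $\bar\mu_s$ be the law of the chain driven by the same path $\xi$ and started from $g\sigma_{t_0}$, with $g$ uniform in $H_Y$. Since $H_Y$ fixes $\xi$, the law $\bar\mu_s$ is $H_Y$-invariant. By \eqref{eq:osc} and Lemma~\ref{lem:grad},
\begin{equation}\label{eq:forget}
|\mu_s(\varphi)-\bar\mu_s(\varphi)|\le Ce^{-(s-t_0)/2}\|\varphi\|\qquad\text{for every }\varphi.
\end{equation}
For $g\in H_Y$ we have $f(g\sigma)=gf(\sigma)$ and $\mathcal K_s(g\sigma)g=g\mathcal K_s(\sigma)$. The first identity gives $\bar\mu_t(f)=0$, so $|\mu_t(f)|\le C\rho^2$. The second shows that $\bar\mu_s(\mathcal K_s)$ commutes with $H_Y$. It therefore vanishes on $\{Y=0\}$ and acts on the $Y$-coordinate as a real scalar. Thus $\bar\mu_s(\mathcal K_s)\Delta(s)$ is a scalar multiple of $Y(s)$, and likewise for $\mathcal K'$. These scalars define the density and the atom of a measure $k_t^\rho$ on $[t_0,t]$. It has the required bounds by \eqref{eq:K}.

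We now replace $\mathcal K_s(\sigma_s)$ by $\bar\mu_s(\mathcal K_s)$. Put $\ell_1:=\log(1/\rho)/(8\Lambda)$. If $t-s\le\ell_1$, then $\|\mathcal K_s\|\le C\rho^{-1/4}$. By \eqref{eq:conc}, \eqref{eq:Delta} and \eqref{eq:forget}, the difference is then at most $C\rho^{1/2}$, and the same holds for $\mathcal K'$. If $t-s>\ell_1$, we use the first bound in \eqref{eq:K}. The difference thus has $L^2(ds)$-norm at most $C\rho^{1/(16\Lambda)}\le C\rho^{18\alpha}$. By Cauchy--Schwarz and \eqref{eq:Delta}, equation \eqref{eq:lin} becomes
\begin{equation}\label{eq:onescale}
\Big|R_Y(t)-\int Y\,dk_t^\rho\Big|\le C\rho^{1+9\alpha}+|N^f(t)|,\qquad|N^f(t)|\le n^{-1/2}\log^2n.
\end{equation}

\smallskip\noindent\textbf{Step 3: choice of the scale.}
Let $\mathcal B_t$ be the event that one of the martingale bounds used above fails at one of the scales $2^j\rho_n\le1/2$, $j\ge0$. On $\mathcal B_t$, put $k_t:=0$. Otherwise let $\rho$ be the least number $2^j\rho_n$ that is at least $Y^*(t)$, and fix a small $\rho_0=\rho_0(\gamma)$.

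If $\rho>\rho_0$, put $k_t:=0$ and use $|R|\le C\epsilon$. If $\rho\le\rho_0$, put $k_t:=k_t^\rho$. When $\rho_n<\rho\le\rho_0$, the right side of \eqref{eq:onescale} is at most $\gamma Y^*(t)^{1+\alpha}$, because $\rho\le2Y^*(t)$ and $\rho_n^{1+\alpha}\ge n^{-1/2+\alpha/2}$. When $\rho=\rho_n$, we have $C\rho^{1+9\alpha}\le n^{-1/2-\alpha}$. So \eqref{eq:response} holds with
\[
\zeta(t):=\sqrt n|N(t)|+n^{-\alpha}+C\sqrt n\,\mathbf 1_{\mathcal B_t}.
\]
Here $N(t)$ is the variable $N^f(t)$ at scale $\rho_n$, taken to be $0$ if $t_0<0$. Since $\|f\|\le C\epsilon$, the first bound in \eqref{eq:zeta} follows.

\smallskip\noindent\textbf{Step 4: the integrated noise.}
For the second bound it suffices to treat $\int_0^Tn|N(t)|^2dt$. Write $\sqrt nN(t)=\sum_{0\le i<t}N_i(t)$, where $N_i(t)$ is the contribution of the time interval $[i,i+1]$. Its predictable variation is at most $C\epsilon^2e^{-(t-i)}$. By the first two estimates of Lemma~\ref{lem:grad}, its jumps are at most
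\[
C\min\{e^{-(t-i)/2},\,n^{-1/2}e^{\Lambda(t-i)}\}\le Cn^{-\alpha}e^{-(t-i)/4}.
\]
Freedman's inequality gives $\E[|N_i(t)|^{2p}\mid\FF_i]\le p!\,(C\epsilon^2e^{-(t-i)/2})^p$ for integers $p\le\log n$.

The variable $X_i:=\int_i^Te^{(t-i)/4}|N_i(t)|^2dt$ is $\FF_{i+1}$-measurable. By Minkowski's inequality, $\E[X_i^p\mid\FF_i]\le p!\,(C\epsilon^2)^p$. Expanding the power and conditioning successively, we get
\[
\E\Big(\sum_iX_i\Big)^p\le\big(C\epsilon^2(T+p)\big)^p.
\]
By Cauchy--Schwarz, $\int_0^Tn|N|^2\le C\sum_iX_i$. Markov's inequality with $p=\lfloor\log n\rfloor$ completes the proof of \eqref{eq:zeta}.

Finally, suppose that $\sigma_0\sim\mu_*$. The term $e^{-2\alpha t}$ was used only to ensure that $t\ge\ell$. When $t<\ell$, take $t_0=0$ and start both $\mu_s$ and $\bar\mu_s$ from $\mu_*$, so that the left side of \eqref{eq:forget} vanishes. Formula \eqref{eq:duhamel} gains the term $f_0(\sigma_0)-\mu_*(f_0)$. Under a product measure, $|\varphi-\E\varphi|$ exceeds $y$ with probability at most $2\exp(-cny^2/\|\varphi\|^2)$ \cite[Theorem~6.7]{BLM}. So the new term and $\Delta(0)$ obey the same bounds as the martingale terms. Steps~1--3 then apply, with $\log^2n$ added to $\zeta$.
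\end{proof}

\subsection{Passage times}
Put $\kappa:=\delta^3$ and $\lambda(t):=\delta\lambda_Y(m(t))$, so that $|\lambda(t)|\le\alpha/1000$ for $t<T'$. Define
\[
W:=\sqrt nY,\qquad W^*:=\sqrt nY^*,\qquad Z:=(W^*)^2-|W|^2,\qquad Q_\pm:=|W|^2\pm\kappa Z.
\]
Then $\dot Z=|W|^2-2\alpha Z$. Proposition~\ref{prop:response} gives $\sqrt n|R_Y|\le C\gamma W^*+\zeta$. For small $\gamma$, it follows from \eqref{eq:sde} and \eqref{eq:Sigma} that, before time $T'$,
\begin{align}
\operatorname{drift}Q_+&\le(2\lambda+3\kappa)Q_++C+\zeta^2/\kappa,\label{eq:Q+}\\
\operatorname{drift}Q_-&\ge(2\lambda-3\kappa)|W|^2+\alpha\kappa Z+c-\zeta^2/\kappa.\label{eq:Q-}
\end{align}
Both processes are $O(n)$, have bounded jumps, and have variance rate at most $C(|W|^2+1)$. In the next two proofs all processes are stopped at $T'$.

\begin{lem}[Growth bound]\label{lem:growth}
With high probability, for all $s_0\le t\le T$,
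\[
\log Q_+(t)\le\delta\log n+\max\Big\{\log n+2\int_{s_0}^t\lambda,\ \max_{s_0\le s\le t}2\int_s^t\lambda\Big\}.
\]
If $\sigma_0\sim\mu_*$, then with high probability $\log|W(t)|^2\le\delta\log n+\max_{s\le t}2\int_s^t\lambda$ for all $t\le T$.
\end{lem}

\begin{proof}
The martingale part of $\log(Q_++n^{\delta/4})$ has variance rate $O(n^{-\delta/4})$. So it stays in $[-1,1]$ with high probability. While $Q_+\ge n^{\delta/2}$, concavity and \eqref{eq:Q+} bound the drift by $2\lambda+3\kappa+Cn^{-\delta/4}(1+\zeta^2)$. Integrate from the last time in $[s_0,t]$ at which $Q_+\le n^{\delta/2}$, or from $s_0$ if there is none, and use $3\kappa T\le\frac14\delta\log n$. For $\sigma_0\sim\mu_*$, use the second version of $Y^*$, for which $Q_+(0)\le n^{\delta/2}$ with high probability.
\end{proof}

\begin{lem}[Escape]\label{lem:escape}
With high probability, a sojourn at $\cc_1$ or $\cc_5$ lasts at most $1050\,t_n$, and a sojourn at $\cc_2$, $\cc_4$, $\cc_6$ or $\cc_3$ lasts at most $2t_n$.
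\end{lem}

\begin{proof}
For the given saddle, choose $Y$ with a positive entry in (L2), and let $\lambda_0$ be $0.98\,\delta$ times that entry. It suffices to show that every interval in $[0,T]$ on which $\lambda(t)\ge\lambda_0$ has length at most $1.01\log n/(2\lambda_0)$.

Put $\lambda_1:=2\lambda_0-4\kappa\ge1.99\lambda_0$. With $c$ as in \eqref{eq:Q-} and a large constant $K$, define
\[
\phi_0(y):=\frac1{\lambda_1y^++\alpha y^-+c/2},\qquad\phi(y):=\sup_{y'}e^{-|y-y'|/K}\phi_0(y'),\qquad\Phi':=\phi.
\]
Then $\phi_0\le\phi\le2/c$ and $|\phi'|\le\phi/K$. Also $\phi=\phi_0$ outside a bounded set. So the oscillation of $\Phi$ over the range of $Q_-$ is at most $(1/\lambda_1+1/\alpha)\log n+O(1)$.

For $0<\vartheta\le1$, Taylor's formula bounds the drift of $e^{-\vartheta\Phi(Q_-)}$ from above by
\[
-\vartheta e^{-\vartheta\Phi(Q_-)}\phi(Q_-)\Big[\operatorname{drift}Q_--C(K^{-1}+\vartheta)(|W|^2+1)\Big].
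\]
Choose $K$ and $\vartheta$ so that $C(K^{-1}+\vartheta)\le\min\{\kappa,c/2\}$. The positive and negative parts of $Q_-$ are at most $|W|^2$ and $\kappa Z$. Hence, while $\lambda\ge\lambda_0$, the bracket is at least $1/\phi_0(Q_-)-\zeta^2/\kappa$. For each integer $s$, the process
\[
\exp\Big(\vartheta\Big[t-s-\Phi(Q_-(t))+\Phi(Q_-(s))-C\int_s^t\zeta^2\Big]\Big)
\]
is therefore a supermartingale until $\lambda$ drops below $\lambda_0$. With high probability none of these $O(\log n)$ supermartingales exceeds $n^{\vartheta}$. By \eqref{eq:zeta}, with $\gamma$ small, the intervals in question then have length at most $(1/\lambda_1+1/\alpha+3)\log n$. This is enough, since $\lambda_0\le\alpha/1000$.
\end{proof}

\subsection{The coin toss}
Let $\mathcal E$ be the event that there is a sojourn at $\cc_1$ of length at least $2t_n$.

\begin{prop}\label{prop:coin}
If $\varrho$ is small enough, there is $p_0>0$ such that the following holds for each $\iota\in\{1,-1\}$ and every initial state. With probability at least $p_0$, either $\mathcal E$ fails, or the sojourn at $\cc_3$ ends with $\iota\Re z>0$ and $|\Im z|\le\theta$.
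\end{prop}

\begin{proof}
Take $Y=z$. We discard the events, of probability $o(1)$, on which one of the preceding lemmas fails. In particular, all sojourns at saddles end before $2200\,t_n$. The constants $C$ below do not depend on $\varrho$. We will choose $K\ge1$, then $J\gg K$, and then $\gamma$.

\smallskip\noindent\textbf{Step 1: tightness on arrival.}
To use \eqref{eq:zeta} near the arrival at $\cc_3$, we predict that time in advance. Apply Lemma~\ref{lem:track} with $\Pi=I$. For each integer $j\in[4\log n,T]$, it gives an $\FF_{j-4\log n}$-measurable point $\hat m(j)$ with $|\hat m(j)-m(j)|\le n^{-1/4}$. Let $\tau$ be the first such $j$ with $\hat m(j)\in\BB(\cc_3,\varrho_3/2)$, and let $\tau:=\lfloor T\rfloor$ if there is none. Then $\tau-4\log n$ is a stopping time. With $\zeta:=0$ after $T$, it follows that
\begin{equation}\label{eq:zetatau}
\E\,\zeta(\tau+s)^2\le\gamma^2\qquad\text{for all }s\ge-\log n.
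\end{equation}

On $\mathcal E$, Lemma~\ref{lem:itin} shows that $\tau$ lies in the sojourn at $\cc_3$, within $T_*$ of the end of the sojourn at $\cc_1$. Put $\tau_0:=\tau-\log n$. On $\mathcal E$ we have $Q_+(\tau_0)\le n^\delta$ by Lemma~\ref{lem:growth}. We also have $2\lambda+3\kappa\le-\delta$ on $[\tau_0,\tau-T_*)$, and $2\lambda+3\kappa\le1$ afterwards. Stop the process when one of these three conditions fails or at time $T'$, and integrate \eqref{eq:Q+} using \eqref{eq:zetatau}. The expectation of $Q_+(\tau)$, on the event that the process was not stopped, is at most $Ce^{2T_*}$. So, for a large $K$ independent of $\gamma$,
\begin{equation}\label{eq:tight}
\PP(\mathcal E,\ W^*(\tau)>K)\le1/2.
\end{equation}

\smallskip\noindent\textbf{Step 2: a fluctuation in the desired direction.}
Put $\Xi(t):=0$ for $t\le\tau$, and
\[
\Xi(t):=\int_\tau^te^{-(t-s)}\big(\sqrt n\,dM_z(s)-\iota J\mathbf 1_{[\tau,\tau+1]}(s)\,ds\big)\qquad(t\ge\tau).
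\]
Let $\mathcal D$ be the event that $|\Xi(t)|\le K(1+t-\tau)$ for all $t\ge\tau$.

Change the law of the chain on $[\tau,\tau+1]$ as follows. Multiply the rate of each transition that moves $W$ by $y$ by the factor $1+\langle\Sigma_z^{-1}\iota J,y\rangle$, where $\Sigma_z$ is the $z$-block of \eqref{eq:Sigma}. These factors are positive for large $n$. The change adds the drift $\iota J$ to $W$ and has relative entropy at most $CJ^2$. Under the new law, the integrator in $\Xi$ is a martingale with variance rate at most $C$. By Doob's inequality, $\mathcal D$ then has probability at least $1/2$ once $K$ is large, independently of $J$. The entropy inequality gives, under the original law,
\[
\PP(\mathcal D\mid\FF_\tau)\ge p_1:=\tfrac14e^{-CJ^2}.
\]
By \eqref{eq:zetatau}, the bound $\int_\tau^\infty e^{-\delta(t-\tau)/2}\zeta(t)\,dt\le1$ fails with probability at most $C\gamma$. Let $\mathcal D'$ be the event that this bound, $\mathcal D$, and $W^*(\tau)\le K$ all hold. By \eqref{eq:tight}, one of $\mathcal E^c$ and $\{W^*(\tau)\le K\}$ has probability at least $1/4$. Hence $\PP(\mathcal E^c\cup\mathcal D')\ge p_1/5$ for small $\gamma$. It remains to prove the conclusion on $\mathcal E\cap\mathcal D'$.

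\smallskip\noindent\textbf{Step 3: removing the common growth.}
Let $\tau'$ be the end of the sojourn at $\cc_3$. For $\tau\le t<\tau'$, let $\lambda_0(t)$ be the value of $\delta\lambda_z$ at the projection of $m(t)$ onto $\{z=0\}$. By symmetry, the $z$-coordinate of $\psi(m)-m$ is $\lambda_0z+O(|z|^2)$, and its imaginary part is $(\lambda_0+O(|z|))\Im z$. So $X:=W-\Xi$ is absolutely continuous on $[\tau,\tau']$, and
\[
\dot X=\lambda_0X+\int X\,dk_t+\iota J\mathbf 1_{[\tau,\tau+1]}+\mathcal N,
\]
where, by \eqref{eq:response},
\begin{equation}\label{eq:N}
|\mathcal N|\le C|z||W|+\gamma(Y^*)^\alpha W^*+\zeta+CK(1+t-\tau).
\end{equation}
The same bound holds for $|\Im\mathcal N|$ with $|\Im W|$ in place of $|W|$ in the first term.

Let $\Gamma$ solve $\dot\Gamma=\lambda_0\Gamma+\int\Gamma\,dk_t$, with $\Gamma=1$ on $[0,\tau]$. As long as $\Gamma$ is nondecreasing, the integral has modulus at most $3\gamma\Gamma(t)$. So $\delta/2\le\dot\Gamma/\Gamma\le2\delta$ throughout. The ratio $\hat X:=X/\Gamma$ satisfies
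\[
\frac{d\hat X}{dt}=\int\frac{\Gamma(s)}{\Gamma(t)}\big(\hat X(s)-\hat X(t)\big)k_t(ds)+\frac{\iota J\mathbf 1_{[\tau,\tau+1]}+\mathcal N}{\Gamma}.
\]
By Fubini's theorem, the $L^1[\tau,t]$-norm of the first term is at most $4\gamma\int_\tau^t|d\hat X|+C\gamma W^*(\tau)$. Put $\bar J(t):=J\int_\tau^{t\wedge(\tau+1)}\Gamma^{-1}$, which lies in $[J/2,J]$ for $t\ge\tau+1$. Since $k_t$ is real, the same argument applies to the imaginary part. We obtain
\begin{equation}\label{eq:Xhat}
|\hat X(t)-\iota\bar J(t)|\le C\Big(K+\gamma J+\int_\tau^t\frac{|\mathcal N|}\Gamma\Big),\qquad
|\Im\hat X(t)|\le C\Big(K+\int_\tau^t\frac{|\Im\mathcal N|}\Gamma\Big).
\end{equation}

\smallskip\noindent\textbf{Step 4: the direction is preserved.}
Let $t_1\le\tau'$ be maximal such that $|\hat X-\iota\bar J|\le J/4$ on $[\tau,t_1]$. We have $|\Xi|\le CK\Gamma$. So, for $J\gg K$,
\[
W^*\le CJ\Gamma\ \text{ on }[\tau,t_1],\qquad\iota\Re W\ge J\Gamma/8\ \text{ on }[\tau+1,t_1].
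\]
Since $|z|\le2\varrho$, it follows that $J\Gamma(t_1)\le C\varrho\sqrt n$. This is trivially true for large $n$ if $t_1<\tau+1$. Therefore $Y^*(t)\le C\varrho e^{-\delta(t_1-t)/2}$ on $[\tau,t_1]$. By \eqref{eq:N} and \eqref{eq:Xhat},
\[
|\hat X-\iota\bar J|\le C(K+\gamma J+\varrho J)\le J/8\qquad\text{on }[\tau,t_1],
\]
provided that $\varrho$, $K/J$ and $\gamma$ are small. Thus $t_1=\tau'$. Moreover $\tau'>\tau+1$ by Lemma~\ref{lem:itin}(ii), so $\iota\Re z(\tau')>0$.

The second bound in \eqref{eq:Xhat} gives $\sup|\Im\hat X|\le C(K+\gamma J+\varrho\sup|\Im\hat X|)$, and the last term can be absorbed. At time $\tau'$ we conclude that $|\Im z|\le C(K/J+\gamma)|\Re z|$. This is at most $\theta$ if $J$ is large and $\gamma$ is small. We may take $p_0:=p_1/6$.
\end{proof}

\section{Fast mixing without cutoff}\label{sec:proof}

\subsection{Upper bound}
Start from an arbitrary configuration. After a bounded deterministic time, $m\in\BB_{3r/2}$ with high probability, and we restart the chain there. By Lemma~\ref{lem:itin}(i), there is at most one sojourn at each $\cc_i$. By Lemma~\ref{lem:escape}, the sojourn at $\cc_7$ begins before time $2200\,t_n$ with high probability.

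By the strong Markov property and Lemma~\ref{lem:well}, the law at time $T$ is within $n^{-c}$ of $\tilde\pi$, for every initial state. Averaging over $\sigma_0\sim\pi$ gives $\|\pi-\tilde\pi\|_{\rm TV}\le n^{-c}$. After decreasing $c$, we obtain
\begin{equation}\label{eq:fast}
\dTV(2400\,t_n)\le n^{-c},\qquad\pi\big(m\in\BB(\cc_7,\varrho)\big)=1-o(1).
\end{equation}

Now apply Proposition~\ref{prop:coin} with $\iota=-1$. If $\mathcal E$ fails, any sojourn at $\cc_1$ lasts at most $2t_n$. In the other case of the proposition, Lemma~\ref{lem:itin} shows that the last three sojourns are at $\cc_1,\cc_3,\cc_7$. Since $F(\cc_5)<F(\cc_1)$, there is then no sojourn at $\cc_5$. Thus, with probability at least $p_0-o(1)$, the sojourn at $\cc_7$ begins before $1100\,t_n$. Conditionally on this event, the law at time $1200\,t_n$ is within $o(1)$ of $\pi$. Hence
\begin{equation}\label{eq:upper}
\dTV(1200\,t_n)\le1-p_0+o(1).
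\end{equation}

\subsection{Lower bound}
Let $\sigma_0\sim\mu_*$. With high probability, a sojourn at $\cc_1$ begins at time $0$. We apply Lemma~\ref{lem:growth} three times, together with Lemma~\ref{lem:itin}(ii). The time outside sojourns contributes $O(1)$ to each integral of $\lambda$.

First take $Y=w$. The sojourn at $\cc_1$ ends with $|W|^2\ge n\varrho^2/4$, and $\lambda\le1.02\cdot10^{-3}\delta$ during it. By the second part of Lemma~\ref{lem:growth}, it lasts at least $950\,t_n$. In particular, $\mathcal E$ holds.

Next take $Y=z$, $s_0=0$, and $t$ the end of the sojourn at $\cc_3$. The long stay at $\cc_1$, where $\lambda\le-0.98\delta$, makes the first term in the maximum negative. So the sojourn at $\cc_3$ lasts at least $0.95\,t_n$. By Proposition~\ref{prop:coin} with $\iota=1$, the next sojourn is at $\cc_5$ with probability at least $p_0-o(1)$.

On this event take $Y=w$, with $s_0$ the start of the sojourn at $\cc_3$ and $t$ the end of the sojourn at $\cc_5$. The sojourn at $\cc_3$ contributes at most $-1.8\log n$ to $2\int\lambda$. So the second term in the maximum is the larger one, and the sojourn at $\cc_5$ also lasts at least $950\,t_n$.

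Thus $m(1800\,t_n)\notin\BB(\cc_7,\varrho)$ with probability at least $p_0-o(1)$. By \eqref{eq:fast},
\begin{equation}\label{eq:lower}
\dTV(1800\,t_n)\ge p_0-o(1).
\end{equation}

\subsection{Conclusion}
Set $t_\star:=600\,t_n=(300/\delta)\log n$. Since $\dTV$ is nonincreasing, \eqref{eq:fast}--\eqref{eq:lower} give \eqref{eq:plateau} for every admissible system. Testing against an eigenfunction gives $e^{-\mathrm{gap}\cdot T}\le2\dTV(T)$, so the spectral gap is bounded below by \eqref{eq:fast}. Together with Proposition~\ref{prop:exist}, this proves Theorems~\ref{thm:main} and~\ref{thm:potts}.\qed

\appendix
\section{Construction of the spin systems}\label{sec:app}

We prove Proposition~\ref{prop:exist} by building one landscape and then approximating it. We use the following stability property. Let $F$ be a landscape, and let $\tilde F$ be smooth and $H$-invariant. Suppose that $\langle\nabla\tilde F,h\rangle>0$ for $r\le|h|\le L$, and that $\nabla\tilde F$ is sufficiently close to $\nabla F$ in $C^1(\BB_r)$. Then $\tilde F$ is a landscape. Indeed, nondegenerate critical points persist with their stabilizers. Each connection in (L3) is a one-dimensional unstable manifold ending at a sink inside an invariant subspace, either $\{z=0\}$ or $\{w=\Im z=0\}$, so it persists as well.

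\subsection{A landscape in four dimensions}
Let
\[
F_0(x,w,z):=U(x)+\tfrac14w^4-\tfrac12a_1(x)w^2+\tfrac14|z|^4-\tfrac12a_2(x)|z|^2-\tfrac13a_3(x)\Re z^3.
\]
Choose smooth functions with $a_1=a_2=-1$ outside $(0,6.5)$ and with the following properties.
\begin{itemize}
\item $a_1(1)=a_1(5)=10^{-3}$, $a_1(2)=a_1(6)=1$, $a_1'>0$ on $[1,2]\cup[5,6]$, and $a_1=-2$ on $[3,4]$.
\item $a_2=-1$ on $[0,2]$, $a_2(3)=1$, $a_2(4)=2$, $a_2'>0$ on $[3,4]$, $a_2\ge1$ on $[4,5]$, and $a_2=1$ on $[5,6]$.
\item $a_3\ge0$ is supported in $[4.5,6.5]$, is small in $C^1$, and satisfies $a_3>0>a_3'$ on $[5,6]$.
\end{itemize}
A point is critical exactly when $(w,z)$ is critical for $F_0(x,\cdot,\cdot)$ and
\[
U'(x)=\tfrac12a_1'w^2+\tfrac12a_2'|z|^2+\tfrac13a_3'\Re z^3.
\]
Let $\varphi_1(x)$ be the smallest value of the right side over such $(w,z)$, and let $\varphi_2(x)$ be the next value. On $[1,2]$ and $[3,4]$ we have $\varphi_1=0$, attained only at $w=z=0$. There $\varphi_2$ equals $a_1a_1'/2$ and $a_2a_2'/2$, respectively. On $[5,6]$, the critical values of the coordinate $z$ are, up to symmetry, $0$ and the roots $y_-<0$ and $y_+>1$ of $y^2=1+a_3y$. There $\varphi_1=a_3'y_+^3/3$, attained at $(0,y_+)$, and $\varphi_2=0$ because $a_3$ is small.

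The function $\varphi_1$ is bounded and lower semicontinuous, and it is smooth near these three intervals. So we can choose a smooth $U$ such that:
\begin{itemize}
\item $U'=x-7$ for $x\le0$ and for $x\ge6.5$;
\item $\varphi_1<U'<\varphi_2$ on $(1,2)\cup(3,4)\cup(5,6)$, the zeros of $U'-\varphi_1$ at $1,\dots,6$ are simple, and $U'<\varphi_1$ on the rest of $(-\infty,7)$;
\item $U'(3.5)=a_2'(3.5)/4$ and $U'(5.5)=a_3'(5.5)/24$.
\end{itemize}
Up to symmetry, the critical points are then $\cc_i=(i,0,0)$ for $i\in\{1,2,3,4,7\}$ and $\cc_i=(i,0,y_+)$ for $i\in\{5,6\}$. At each of them the Hessian in $(w,z)$ is nondegenerate, and the Hessian in $z$ is positive definite at $y_+$. The Schur complement in $x$ is $(U'-\varphi_1)'(i)$, which is positive for odd $i$ and negative for even $i$. Also $\langle\nabla F_0,h\rangle>0$ for all $|h|\ge r$, if $r$ is large. This gives (L1), (L2) and the unstable spaces in (L3).

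It remains to check the connections. Every trajectory converges to a critical point, and we have $F_0(\cc_2)>F_0(\cc_1)$ and $F_0(\cc_4)>F_0(\cc_3)$. In the plane $\{z=0\}$ we have $\dot x<0$ on the line $x=3.5$. So the unstable trajectories of $\cc_1$ converge to $\cc_3$. In particular, $F_0(\cc_1)>F_0(\cc_3)$.

Now work in the plane $\{w=0,\ z=y\in\R\}$, where the sign of $y$ is preserved. The only critical point with $y\le0$ below the level of $\cc_3$ is $\cc_7$, which settles the branch $y<0$. Suppose that the branch $y>0$ reaches $x=5.5$. At its last passage through $x=3.5$ before doing so, $\dot x\ge0$, which gives $y^2\ge1/2$. This inequality persists, since $\dot y=y(a_2+a_3y-y^2)$ and $a_2\ge1$. At $x=5.5$ we then have $\dot x=a_3'(y^3/3-1/24)<0$, a contradiction. So this branch converges to $\cc_5$.

\subsection{Vector spins}
Take $L:=3r$ and $\beta:=\delta^{-1/2}$, and let $\delta\to0$. For the moment, let $\nu$ have density proportional to $\exp(-\beta|a|^2/2-\beta\delta F_0(a))$ on $\BB_L$. Its tilt $p_h$ is a Gaussian density with center $h$ and covariance $I/\beta$, restricted to $\BB_L$ and multiplied by $1+O(\delta^{1/2})$. With $\mathbf n$ the outer normal, the divergence theorem gives
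\[
\psi(h)-h=-\delta\int\nabla F_0(a)\,p_h(a)\,da-\frac1\beta\int_{\partial\BB_L}p_h\,\mathbf n.
\]
The first integral tends to $\nabla F_0(h)$ uniformly on $\BB_L$. Its derivative is $\beta\operatorname{Cov}_{p_h}(\nabla F_0(a),a)$, which tends to $\nabla^2F_0(h)$ uniformly on $\BB_{2r}$. The boundary integral is $O(e^{-c\beta})$ in $C^1(\BB_{2r})$. On all of $\BB_L$, its inner product with $h$ is at least $-e^{-c\beta}$, since boundary points with $\langle\mathbf n,h\rangle<0$ are at distance at least $L$ from $h$.

By stability, $\psi(h)-h=-\delta\nabla F(h)$ for a landscape $F$. The Hessian bound in \eqref{eq:adm} holds for small $\delta$, since $\alpha$ is of order $\delta^{1/2}$. Fix such a $\delta$. Then approximate $\nu$ weakly by the uniform measure on a finite $H$-invariant set $S$. This changes $\psi$ arbitrarily little in $C^1(\BB_L)$, so the resulting system is admissible.

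\subsection{Potts and Ising spins}
\textbf{Step 1: a landscape built from differences of coordinates.}
Put $z_j:=\sqrt{2/3}\,\Re(z\omega^{-j})$ for $j=1,2,3$. Then $\sum z_j=0$ and $\sum z_j^2=|z|^2$, while $\sum z_j^3$ and $\sum z_j^4$ are nonzero multiples of $\Re z^3$ and $|z|^4$.

In $F_0$, replace $U,a_1,a_2,a_3$ by polynomials close to them in $C^2[-10r,10r]$. Then add
\[
(x/3r)^{2M}+(w/3r)^{2M}+\sum_j(z_j/3r)^{2M}
\]
with $M$ large. This term is negligible on $\BB_{r}$. Its radial derivative is nonnegative, and dominates for $|h|\ge10r$. We obtain a polynomial landscape $P_1(x,w)+\sum_jP_2(x,z_j)$ whose gradient points outward for all $|h|\ge r$.

Let $N$ exceed its degree, and put $q:=N+5$ and $L:=5qr$. Choose distinct numbers $b_1,\dots,b_N$ with $\sum b_l=0$ and $\sum b_l^2=1$. The map
\[
(x,w,z)\mapsto\big(z_1,z_2,z_3,\ w/\sqrt2,-w/\sqrt2,\ b_1x,\dots,b_Nx\big)
\]
is an isometry onto a subspace $\mathsf E$ of $\R^q_0:=\{h\in\R^q:\sum h_i=0\}$. The group $H$ acts by permuting the first three coordinates and the next two. It fixes $\mathsf E^\perp$ pointwise, so $\R_0^q$ has the form required in Section~\ref{sec:model}, with $d=q-1$.

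By the Vandermonde determinant, the powers $(y-b_lx)^j$ span all polynomials in $(x,y)$ of degree less than $N$. So our landscape extends from $\mathsf E$ to a function of the form
\begin{equation}\label{eq:pair}
F_1(h)=\sum_{i<j}f_{ij}(h_i-h_j).
\end{equation}
Average it over $H$ and add $K\operatorname{dist}(h,\mathsf E)^2$. The result, still called $F_1$, has the form \eqref{eq:pair}, since the squares $(h_i-h_j)^2$ span the quadratic forms on $\R_0^q$.

For large $K$, the function $F_1$ is a landscape on $\BB_L$. Its gradient points outward for $|h|\ge r$, near $\mathsf E$ by continuity and elsewhere because of the added term. The critical point equation normal to $\mathsf E$ determines the normal coordinate as a function on $\mathsf E$ of size $O(1/K)$ in $C^2$. So the critical points, their indices and their rates converge to those on $\mathsf E$. The unstable trajectories stay within $O(1/K)$ of $\mathsf E$, and their projections solve the original flow up to an error $O(1/K)$. The argument of Lemma~\ref{lem:itin}, applied inside each invariant subspace, shows that they end at the corresponding sinks.

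\smallskip\noindent\textbf{Step 2: choice of the fields.}
Represent color $i$ by the vector $L(e_i-q^{-1}\mathbf 1)\in\R_0^q$. The interaction is then that of the ferromagnetic Potts model, with $\beta L^2$ in place of $\beta$. Again take $\beta:=\delta^{-1/2}$ and let $\delta\to0$. Cut off each $f_{ij}$ smoothly outside $[-3L,3L]$, and put
\[
G^0_{ij}(y):=\frac{q-1}L\big(y-\delta qf_{ij}'(y)\big),\qquad G_{ij}:=\max\{-1,\min\{1,G^0_{ij}\}\}.
\]
For small $\delta$, the function $G_{ij}$ increases from $-1$ to $1$. So $G_{ij}(y)=\E\operatorname{sign}(y-\Theta_{ij})$ for a bounded random variable $\Theta_{ij}$.

Consider the following random choice of $\nu$. Pick a pair $i<j$ uniformly, and give weights $e^{-\beta L\Theta_{ij}}$ and $1$ to the colors $i$ and $j$. Let $\mathsf k$ be the logistic density defined by $(\operatorname{sign}*\,\mathsf k)(y)=\tanh(\beta Ly/2)$. Averaging the tilted mean over $\nu$ gives
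\[
\psi(h)=\frac L{q(q-1)}\sum_{i<j}(e_i-e_j)\,(G_{ij}*\mathsf k)(h_i-h_j).
\]
We have $\sum_{i<j}(e_i-e_j)(h_i-h_j)=qh$. So with $G_{ij}^0$ in place of $G_{ij}$, the right side equals $h-\delta\nabla F_1(h)+o(\delta)$ in $C^1(\BB_L)$. The difference $G^0_{ij}-G_{ij}$ vanishes on $[-5r,5r]$ and has the sign of $y$ wherever it is nonzero. The truncation therefore changes $\psi$ by $O(e^{-c\beta})$ in $C^1(\BB_{2r})$, and increases $\langle\psi(h),h\rangle$ by at most $e^{-c\beta}$ on $\BB_L$. As before, \eqref{eq:adm} holds for small $\delta$.

Fix such a $\delta$. Approximate the law of $\nu$ by a finite list of equally weighted measures, and replace the list by all its images under $H$. This gives an admissible system in which each vertex has two allowed colors, that is, an Ising model with label-dependent couplings and fields. Finally, give all other colors the same small positive weight. The system remains admissible and is now a Potts model with the finite fields $\mathsf h_i=\log\nu_i$.\qed

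\end{document}
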